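\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ee}{e}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Plesn\'ik's Conjecture on Sums of Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coloring the edges of $K_n$ with $r$ colors splits it into $r$ graphs. For $r=2$ their chromatic numbers add up to at most $n+1$, by the theorem of Nordhaus and Gaddum. Plesn\'ik (1978) conjectured the bound $n+\binom r2$ for all $r$, and F\"uredi, Kostochka, \v{S}krekovski, Stiebitz and West (2005) proved the bound $n+7^r$. We disprove the conjecture for every $r\ge6241$ and show that the correct additive term is $\exp(r^{1/3+o(1)})$. Both directions rest on a variant of the balanced colorings of Erd\H{o}s and Gy\'arf\'as, in which each color needs small independence number only on its own set of vertices. Set systems with small intersections give such colorings, and these are the counterexamples. Conversely, a large sum forces a large coloring of this kind, which we exclude by passing to one sparse color class. The same arguments determine the maximum sum for all $n\ge r$ up to a factor $O((\ln r)^{3/2})$. They also show that the maximum sum of list chromatic numbers is $n+\Theta(\ln n)$ for every fixed $r\ge3$.
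\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{$r$-coloring} of the complete graph $K_n$ gives each edge one of the colors $1,\dots,r$. The \emph{color class} $G_i$ consists of all $n$ vertices and the edges of color~$i$. Let $\chi(r;n)$ be the maximum of $\chi(G_1)+\dots+\chi(G_r)$ over all $r$-colorings of $K_n$, where $\chi$ is the chromatic number. We define the \emph{excess} of $r$ colors as
\[
\exc(r)=\sup_{n\ge1}\bigl(\chi(r;n)-n\bigr).
\]
Nordhaus and Gaddum~\cite{NG} proved in 1956 that $\exc(2)=1$. In 1978, Plesn\'ik~\cite{Plesnik} proposed an extension to more colors.

\begin{quote}
\textbf{Conjecture (Plesn\'ik).} For all $r$ and $n$ we have $\chi(r;n)\le n+\binom r2$.
\end{quote}

The term $\binom r2$ comes from cliques. Two cliques of different colors share at most one vertex, so the clique numbers of the classes do add up to at most $n+\binom r2$. No smaller term can work, because
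\begin{equation}\label{eq:mono}
\chi(r;n+1)\ge\chi(r;n)+1,\qquad \chi(r+1;n+r)\ge\chi(r;n)+2r .
\end{equation}
For the first inequality, add a vertex whose edges all have color~$1$. For the second, add a clique $u_1,\dots,u_r$ of color $r+1$ and join $u_i$ to all old vertices in color~$i$.

Plesn\'ik showed that the excess is finite. Watkinson~\cite{Watkinson} proved $\exc(r)\le r!/2$, which confirms the conjecture for $r=3$. F\"uredi, Kostochka, \v{S}krekovski, Stiebitz and West~\cite{FKSSW} proved $\exc(r)\le7^r$. We know of no later improvement on either side of $\binom r2\le\exc(r)\le7^r$. Our main results refute the conjecture and show that both of these bounds are far from the truth.

\begin{theorem}\label{thm:false}
If $r\ge6241$ and $n\ge r^2$, then $\chi(r;n)>n+\binom r2$. In particular, Plesn\'ik's conjecture is false.
\end{theorem}

\begin{theorem}\label{thm:excess}
For all sufficiently large $r$,
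\[
\exp\bigl(r^{1/3}/35\bigr)\le\exc(r)\le\exp\bigl(2080\,r^{1/3}\ln r\bigr).
\]
The upper bound holds for all $r\ge3$.
\end{theorem}

\begin{corollary}
If $n$ is large enough in terms of $r$, then $\chi(r;n)=n+\exp(r^{1/3+o(1)})$, where $o(1)\to0$ as $r\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq:mono}, the integers $\chi(r;n)-n$ do not decrease with $n$. They are bounded, so they eventually equal $\exc(r)$, and Theorem~\ref{thm:excess} applies.
\end{proof}

For smaller $n$ the sum can be many times larger than $n$.

\begin{theorem}\label{thm:ratio}
Let $n\ge r\ge3$ and $h=\sqrt r/(\ln n)^{3/2}$. Then
\[
\max\{1,\,h/100\}\le\chi(r;n)/n\le2+24000\,h\,(\ln r)^{3/2}.
\]
\end{theorem}

F\"uredi et al.~\cite{FKSSW} also studied the maximum sum $\ch(r;n)$ of the list chromatic numbers. For fixed $r\ge3$, their bounds place $\ch(r;n)-n$ between the orders $\ln n$ and $\sqrt{n\ln n}$. We close this gap.

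\begin{theorem}\label{thm:list}
For every fixed $r\ge3$ we have $\ch(r;n)=n+\Theta(\ln n)$.
\end{theorem}

Our tool comes from a different problem. Erd\H{o}s and Gy\'arf\'as~\cite{EG} studied \emph{balanced} $r$-colorings, in which every class has independence number $\alpha(G_i)\le r$. Xia and Szeider~\cite{XS} recently proved that $K_{26}$ has no balanced $5$-coloring. They keep only the class with the fewest edges. It has no large independent set, the other colors forbid dense subsets in it, and an extremal lemma about this one graph finishes the proof. We apply this plan to the following relaxation.

An $r$-coloring of $K_n$ is \emph{$(\mu,a)$-balanced} if there are vertex sets $V_1,\dots,V_r$ such that every vertex lies in at least $\mu$ of them and $\alpha(G_i[V_i])\le a$ for all~$i$. The balanced colorings above are the case $\mu=a=r$.

\paragraph{The construction.}
In a $(\mu,a)$-balanced coloring we have $\chi(G_i)\ge|V_i|/a$. If $K_n$ has such a coloring, then
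\begin{equation}\label{eq:lower}
\chi(r;n)\ge\mu n/a .
\end{equation}
Cliques correspond to $a=1$. Allowing larger $a$ lets the sets $V_i$ overlap much more, and we obtain $\mu\ge2a$ with $n$ superpolynomial in $r$ (Section~\ref{sec:construction}).

\paragraph{The reduction.}
In the other direction, we spread the sum of the chromatic numbers over the vertices as weights. The vertices that carry too much weight are covered by $r-1$ colorings of the above kind (Section~\ref{sec:reduction}). This reduces all our upper bounds to the following statement, which we prove by isolating a sparse class (Section~\ref{sec:sparse}).

\begin{quote}
\textbf{Main Lemma.} Let $r\ge3$ and $2\le t\le\mu\le r$ be integers, and let $a\ge1$. If $K_n$ has a $(\mu,a)$-balanced $r$-coloring, then
\[
\log_r n\le t+4+\frac{256\,a}{\max\{t,\ \mu^2/r\}}.
\]
\end{quote}
The exponent $1/3$ is visible here. For $a$ of order $\mu$, the worst case is $\mu\approx r^{2/3}$, and then the best choice is $t\approx r^{1/3}$.

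\paragraph{Contributions.}
(i)~\emph{Counterexamples.} We refute Plesn\'ik's conjecture, and also its weakening with any polynomial in place of $\binom r2$.
(ii)~\emph{The growth of the excess.} We replace $7^r$ by a subexponential bound whose exponent is optimal up to a factor $O(\ln r)$.
(iii)~\emph{A general reduction.} One weighting lemma also gives the upper bounds for all $n\ge r$ and for list chromatic numbers (Section~\ref{sec:upper}).

\section{Preliminaries}\label{sec:prelim}

For a finite simple graph $G$, we write $\ee(G)$ for its number of edges and $G[U]$ for the subgraph induced by~$U$. The numbers $\alpha(G)$ and $\omega(G)$ are the largest sizes of an independent set and of a clique. We keep the word \emph{color} for edges. Thus $\chi(G)$ is the least number of independent sets, called \emph{parts}, that partition the vertices.

The \emph{list chromatic number} $\ch(G)$ is the least $K$ with the following property: whenever each vertex has a list of $K$ \emph{labels}, one can choose a label from each list so that adjacent vertices get different labels. Deleting a vertex lowers $\ch(G)$ by at most~$1$.

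For $2\le\mu\le r$ and real $a\ge1$, let $N_r(\mu,a)$ be the largest $n$ for which $K_n$ has a $(\mu,a)$-balanced $r$-coloring. The Main Lemma shows that it is finite for $r\ge3$.

We use the standard estimates $\binom mb\le(em/b)^b$ and $\sum_{j\le b}\binom aj\le\binom{a+b}b$, and one classical theorem.

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{ESzek}]\label{thm:es}
Let $a$ and $b$ be positive integers. A graph $G$ with $\omega(G)\le a$ and $\alpha(G)\le b$ has fewer than $\binom{a+b}{b}$ vertices.
\end{theorem}

\section{The Counterexamples}\label{sec:construction}

We give each vertex a set of colors and let each edge choose at random among the colors common to its ends.

\begin{lemma}\label{lem:random}
Let $S_1,\dots,S_n$ be $\mu$-subsets of $\{1,\dots,r\}$. Suppose that $|S_u\cap S_v|\le t$ for all $u\ne v$, and that each color lies in at most $m$ of the sets. If a positive integer $a$ satisfies
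\begin{equation}\label{eq:union}
r\binom m{a+1}\Bigl(1-\frac1t\Bigr)^{\binom{a+1}2}<1,
\end{equation}
then $K_n$ has a $(\mu,a)$-balanced $r$-coloring.
\end{lemma}

\begin{proof}
Put $V_i=\{v: i\in S_v\}$. Independently for each edge $uv$, choose a color uniformly from $S_u\cap S_v$, and use color $1$ if this set is empty. An edge inside $V_i$ gets color $i$ with probability at least $1/t$. So the left side of \eqref{eq:union} bounds the probability that some $G_i[V_i]$ has an independent set of size $a+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let the colors be the $r=79^2=6241$ points of $\mathbb F_{79}^2$. Let the vertices be the $n=79^4=r^2$ polynomials of degree at most $3$ over $\mathbb F_{79}$, and put $S_f=\{(x,f(x)):x\in\mathbb F_{79}\}$. The hypotheses of Lemma~\ref{lem:random} hold with $\mu=79$, $t=3$ and $m=79^3=493039$.

Take $a=52$. We have $\binom{53}2=53\cdot26$, as well as $em/53<25300$ and $(3/2)^{26}>37800$. Hence the left side of \eqref{eq:union} is less than
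\[
6241\cdot(25300/37800)^{53}<6241\cdot0.7^{53}<1 .
\]
By \eqref{eq:lower},
\[
\chi(r;n)\ge\tfrac{79}{52}\,n>\tfrac32\,n>n+\tbinom r2 .
\]
The two inequalities in \eqref{eq:mono} extend this to all $r\ge6241$ and $n\ge r^2$, since $\binom r2+r=\binom{r+1}2$ and $r^2+r\le(r+1)^2$.
\end{proof}

For large $n$ we replace the polynomials by random sets.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:excess} and~\ref{thm:ratio}]
Let $n\ge r\ge3$ and $\ell=\ln n>1$. Since $\chi(r;n)\ge n$, we may assume that $h=\sqrt r/\ell^{3/2}\ge100$. Set
\[
\mu=\lfloor\sqrt{r\ell}/2\rfloor,\qquad t=\lceil3\ell\rceil,\qquad a=\lceil4t\ell\rceil .
\]
Then $\sqrt{r\ell}/4\le\mu\le r$ and $a\le17\ell^2$. Choose the $\mu$-sets $S_1,\dots,S_n$ uniformly and independently. For $u\ne v$,
\[
\Pr\bigl(|S_u\cap S_v|\ge t\bigr)\le\binom\mu t\Bigl(\frac\mu r\Bigr)^t\le\Bigl(\frac{e\mu^2}{rt}\Bigr)^t\le\Bigl(\frac e{12}\Bigr)^t\le e^{-t}\le n^{-3}.
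\]
So there is a choice in which all intersections are smaller than $t$. With $m=n$, the left side of \eqref{eq:union} is at most
\[
r\,n^{a+1}e^{-a(a+1)/(2t)}\le r\,n^{-(a+1)}<1 .
\]
Lemma~\ref{lem:random} and \eqref{eq:lower} give $\chi(r;n)/n\ge\mu/a\ge h/68$. This proves the lower bound in Theorem~\ref{thm:ratio}.

Now let $r$ be large and $n=\lfloor\exp(r^{1/3}/35)\rfloor$. Then $n\ge r$ and $h\ge35^{3/2}>207$. Therefore $\exc(r)\ge1.07\,n\ge\exp(r^{1/3}/35)$.
\end{proof}

\section{Reduction to Balanced Colorings}\label{sec:reduction}

Fix an $r$-coloring of $K_n$ with vertex set $V$, where $r\ge3$. Choose disjoint sets $Q_1,\dots,Q_r$, possibly empty, such that $Q_i$ is a clique of $G_i$ and the union $Q=Q_1\cup\dots\cup Q_r$ is as large as possible.

For each color $i$ we partition $V$ into independent sets of $G_i$. The nonempty sets $Q_j$ with $j\ne i$ are independent in $G_i$, and we call them the \emph{special} parts. From the remaining set $(V\setminus Q)\cup Q_i$ we repeatedly remove a largest independent set of $G_i$ until nothing is left. These sets are the \emph{ordinary} parts. Let $a_i(v)$ be the size of the ordinary part that contains $v$, and let $a_i(v)=\infty$ if $v$ lies in a special part. These numbers have three properties.

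\begin{itemize}
\item[\textbf{(P1)}] For each real $a\ge1$, the set $\{v:a_i(v)\le a\}$ has independence number at most $a$ in $G_i$. Indeed, the sizes of the removed parts do not increase. So this set, if nonempty, is exactly what remained when a part of size at most $a$ was first chosen.
\item[\textbf{(P2)}] For $v\in Q$, only one of $a_1(v),\dots,a_r(v)$ is finite.
\item[\textbf{(P3)}] At most $|Q|$ vertices $v$ have $\min_i a_i(v)=1$. Indeed, by (P1) the set $\{v:a_i(v)=1\}$ is a clique of $G_i$. These $r$ cliques can be made disjoint without changing their union, and $Q$ was chosen largest.
\end{itemize}

An ordinary part of size $s$ contributes $1$ to the number of parts, which we share as $1/s$ per vertex. The next lemma allows other weights too, as we need them for list chromatic numbers.

\begin{lemma}\label{lem:weights}
Let $\varphi\colon[1,\infty]\to[0,1]$ be nonincreasing with $\varphi(\infty)=0$. Let $A_2,\dots,A_r\ge1$ be real numbers, and put $\theta=\varphi(2)$ and $\sigma=\sum_{\mu=2}^r\varphi(A_\mu)$. Then
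\[
\sum_{v\in V}\sum_{i=1}^r\varphi(a_i(v))\le\max\{1,\,\theta+\sigma\}\,n+r\sum_{\mu=2}^rN_r(\mu,A_\mu).
\]
\end{lemma}

\begin{proof}
For each $v$, sort the numbers $a_i(v)$ as $a_{(1)}(v)\le\dots\le a_{(r)}(v)$. For $\mu\ge2$ let $X_\mu=\{v:a_{(\mu)}(v)\le A_\mu\}$. By (P1), the sets $V_i=\{v\in X_\mu:a_i(v)\le A_\mu\}$ show that the coloring induced on $X_\mu$ is $(\mu,A_\mu)$-balanced. Hence $X=X_2\cup\dots\cup X_r$ has at most $\sum_\mu N_r(\mu,A_\mu)$ vertices.

By (P3), the terms $\varphi(a_{(1)}(v))$ add up to at most $\theta n+(1-\theta)|Q|$. The remaining weight of a vertex $v$ is $\sum_{\mu\ge2}\varphi(a_{(\mu)}(v))$. It is $0$ for $v\in Q$ by (P2), at most $\sigma$ for $v\notin X$, and at most $r$ in any case. The total is therefore at most
\[
\theta n+(1-\theta)|Q|+\sigma(n-|Q|)+r|X|=|Q|+(\theta+\sigma)(n-|Q|)+r|X| .\qedhere
\]
\end{proof}

\section{The Sparse Color Class}\label{sec:sparse}

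We prove the Main Lemma in two steps. The first extracts one graph from the coloring, and the second bounds the order of that graph. Throughout this section, $r\ge3$, $2\le t\le\mu\le r$ and $\tau=\max\{t,\mu^2/r\}$, so that $\tau\le r$. Replacing $a$ by $\lfloor a\rfloor$, we may assume that $a$ is a positive integer.

\begin{lemma}\label{lem:extract}
If $K_n$ has a $(\mu,a)$-balanced $r$-coloring, then there is a graph $H$ on $m\ge n/r^t$ vertices with
\begin{equation}\label{eq:H}
\alpha(H)\le a,\qquad\omega(H)\le a,\qquad\ee(H)\le8m^2/\tau .
\end{equation}
\end{lemma}

\begin{proof}
We will take $H=G_i[W]$ for a set $W\subseteq V_i\cap V_j$ with $i\ne j$. Then $\alpha(H)\le a$. Also $\omega(H)\le a$, since a clique of $H$ is independent in $G_j[V_j]$. It remains to make $W$ large and $H$ sparse.

Suppose that $\tau=t$. Every vertex lies in at least $t$ of the sets $V_i$. So for some $t$ colors, the intersection $W$ of their sets has $m\ge n/r^t$ vertices. Among these colors, let $i$ have the fewest edges inside $W$, and let $j$ be any other. Then $\ee(H)\le m^2/(2t)$.

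Suppose that $\tau=\mu^2/r$. Choose $j$ with $u=|V_j|\ge\mu n/r$, and put $u_i=|V_i\cap V_j|$ for $i\ne j$. Then $\sum_{i\ne j}u_i\ge(\mu-1)u\ge\mu u/2$. Let $B$ be the set of colors $i\ne j$ with $u_i\ge\mu u/(4r)$. The other colors contribute at most $\mu u/4$ to this sum, so
\[
\sum_{i\in B}u_i^2\ge\frac{\mu u}{4r}\cdot\frac{\mu u}4=\frac{\tau u^2}{16}.
\]
The graphs $G_i[V_i\cap V_j]$ with $i\in B$ are edge-disjoint. Together they have at most $u^2/2\le(8/\tau)\sum_{i\in B}u_i^2$ edges. Hence one of them has at most $8u_i^2/\tau$ edges, and we take it as $H$. Its order is $u_i\ge\mu^2n/(4r^2)\ge n/r^2\ge n/r^t$.
\end{proof}

The next lemma is a form of a theorem of Erd\H{o}s and Szemer\'edi~\cite{ESzem}. Our density $1/\tau$ is not fixed, so the dependence on the parameters matters (see also Liu~\cite{Liu}). We therefore give their argument with explicit constants.

\begin{lemma}\label{lem:sparse}
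If a graph $H$ on $m$ vertices satisfies \eqref{eq:H}, then $m\le r^{4+256a/\tau}$.
\end{lemma}

\begin{proof}
The set $Z$ of vertices of degree at most $32m/\tau$ has at least $m/2$ elements. Let $I$ be a largest independent set of $H[Z]$, and put $b=\lceil128a/\tau\rceil$. At most $32am/\tau$ edges meet $I$, so at most $m/4$ vertices have more than $b$ neighbors in $I$.

The \emph{trace} of a vertex $z\in Z$ is the set of vertices of $I$ that are equal or adjacent to~$z$. A vertex of $I$ has a trace of size $1\le b$. So at least $m/4$ vertices of $Z$ have a trace of size at most $b$, and there are at most $\binom{a+b}b$ such traces.

Fix such a trace $J$, and let $Y\subseteq Z$ be an independent set of vertices with trace~$J$. Then $Y$ is disjoint from $I\setminus J$, and $Y\cup(I\setminus J)$ is independent. The choice of $I$ gives $|Y|\le|J|\le b$. By Theorem~\ref{thm:es}, fewer than $\binom{a+b}b$ vertices of $Z$ have trace $J$. Hence
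\[
\frac m4\le\binom{a+b}b^2\le\bigl(e(1+a/b)\bigr)^{2b}\le\bigl(e(1+r/128)\bigr)^{2b}\le r^{2b},
\]
where the last step uses $r\ge3$. The claim follows from $4\le r^2$ and $b\le1+128a/\tau$.
\end{proof}

Lemmas~\ref{lem:extract} and~\ref{lem:sparse} give $n\le r^{t+4+256a/\tau}$, which is the Main Lemma.

\section{The Upper Bounds}\label{sec:upper}

\subsection{Chromatic Numbers}

\begin{lemma}\label{lem:upper}
For all integers $r\ge3$, $n\ge1$ and $T\ge2$,
\[
\chi(r;n)\le\max\bigl\{1,\ 0.87+2\sqrt r/T^{3/2}\bigr\}\,n+r^{260T}.
\]
\end{lemma}

\begin{proof}
Fix an $r$-coloring of $K_n$. Counting the special and ordinary parts of Section~\ref{sec:reduction} gives
\[
\chi(G_i)\le r-1+\sum_{v\in V}1/a_i(v).
\]
We apply Lemma~\ref{lem:weights} with $\varphi(s)=1/s$, so $\theta=1/2$, and with $A_\mu=T\tau_\mu$, where
\[
t_\mu=\min\{\mu,T\},\qquad\tau_\mu=\max\{t_\mu,\mu^2/r\}.
\]
The Main Lemma with $t=t_\mu$ gives $N_r(\mu,A_\mu)\le r^{T+4+256T}\le r^{259T}$.

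We have $1/\tau_\mu\le1/\mu$ for $\mu\le T$, and $1/\tau_\mu=\min\{1/T,r/\mu^2\}$ for $\mu>T$. Therefore
\[
T\sigma=\sum_{\mu=2}^r\frac1{\tau_\mu}\le\ln T+\int_0^\infty\min\Bigl\{\frac1T,\frac r{x^2}\Bigr\}\,dx=\ln T+2\sqrt{r/T}.
\]
As $(\ln T)/T\le1/e<0.37$, we get $\theta+\sigma\le0.87+2\sqrt r/T^{3/2}$. The terms that do not involve $n$ add up to at most $r(r-1)(1+r^{259T})\le r^{259T+2}\le r^{260T}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:excess}]
Take $T=\lceil7r^{1/3}\rceil\le8r^{1/3}$. Then $2\sqrt r/T^{3/2}<0.11$, so the maximum in Lemma~\ref{lem:upper} equals $1$. Hence $\exc(r)\le r^{2080r^{1/3}}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ratio}]
Put $L=\log_rn$, so that $h(\ln r)^{3/2}=\sqrt r/L^{3/2}$. Note that $2\cdot520^{3/2}<24000$.

If $L\ge520$, take $T=\lfloor L/260\rfloor\ge L/520$. Then $r^{260T}\le n$, and Lemma~\ref{lem:upper} gives $\chi(r;n)/n\le2+2\sqrt r\,(520/L)^{3/2}$.

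If $L<520$, we count edges. A graph with chromatic number $k$ has at least $\binom k2$ edges, so $\sum_i(\chi(G_i)-1)^2\le n^2$. The Cauchy--Schwarz inequality gives $\chi(r;n)\le r+\sqrt r\,n\le2\sqrt r\,n$, which suffices.
\end{proof}

\subsection{List Chromatic Numbers}

For list chromatic numbers, a part of size $s$ costs about $1+\ln s$ instead of $1$. To show this we distribute the labels among the parts at random, an idea due to Alon~\cite{Alon}, and keep some of them in reserve.

\begin{lemma}\label{lem:list}
Let $G$ be a graph on at most $n$ vertices, partitioned into nonempty independent sets $C_1,\dots,C_p$. Put $y=\sum_{j=1}^p(1+\ln|C_j|)$. Then $\ch(G)\le\frac{20}{19}y+3\ln n+1$.
\end{lemma}

\begin{proof}
We may assume that $p\ge1$. Let every vertex have a list of $K=\lceil\frac{20}{19}(y+\frac52\ln n)\rceil$ labels. Independently for each label, assign it to $C_j$ with probability $(\ln|C_j|)/K$, and put it in reserve with the remaining probability $1-(y-p)/K$.

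A vertex of $C_j$ \emph{fails} if its list contains no label assigned to $C_j$. This has probability at most $1/|C_j|$, so the number $F$ of failing vertices has $\mathbb EF\le p$.

The number $R_v$ of reserve labels in the list of $v$ is binomial with $K$ trials and mean $\rho=K-y+p$. Hoeffding's lemma gives $\mathbb E\,e^{\lambda(\rho-R_v)}\le e^{\lambda^2K/8}$. By Jensen's inequality with $\lambda=2/5$,
\[
\mathbb E\max_v(\rho-R_v)\le\frac1\lambda\ln\bigl(n\,e^{\lambda^2K/8}\bigr)=\frac52\ln n+\frac K{20}\le K-y .
\]
Thus $\mathbb E\min_vR_v\ge p$, and in some outcome $\min_vR_v\ge F$. In this outcome, the failing vertices can greedily take distinct reserve labels from their lists. Every other vertex takes a label assigned to its own part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\varphi(s)=\min\{1,\frac{20}{19}(1+\ln s)/s\}$ and $\varphi(\infty)=0$. This function is nonincreasing, with $\varphi(1)=1$ and $\theta=\varphi(2)<0.9$. Fix an $r$-coloring of $K_n$ and the partitions of Section~\ref{sec:reduction}. From $G_i$ delete the ordinary parts of size $1$, at a cost of $1$ each, and apply Lemma~\ref{lem:list} to the other parts. At most $r-1$ of them are special, so
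\[
\ch(G_i)\le\sum_{v\in V}\varphi(a_i(v))+O(r\ln n).
\]
Choose $A=A(r)$ with $r\varphi(A)\le0.1$, and apply Lemma~\ref{lem:weights} with $A_\mu=A$ for all $\mu$. Then $\theta+\sigma\le1$, and the Main Lemma bounds each $N_r(\mu,A)$ in terms of $r$. Hence $\ch(r;n)\le n+O(r^2\ln n)+O_r(1)$.

The logarithmic lower bound is known~\cite{FKSSW}. Split $V$ into two nearly equal sets, make them cliques of colors $1$ and $2$, and use color $3$ between them. The first two classes contribute $n$. The third contributes $\Omega(\ln n)$, since $\ch(K_{m,m})=\Theta(\ln m)$ by Erd\H{o}s, Rubin and Taylor~\cite{ERT}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Validation.}
A second counterexample, with more colors, avoids both randomness and the numerical estimate of Section~\ref{sec:construction}. Let $B$ consist of $42$ nonnegative integers below $8^6$ whose digits in base $8$ are all $0$ or $1$. By Exoo~\cite{Exoo}, there is a graph $R$ on $B$ with $\alpha(R),\omega(R)\le4$. Let $q>8^7$ be prime. The colors are the $r=8q$ pairs in $\{1,\dots,8\}\times\mathbb F_q$. The vertices are the $n=42q^2$ polynomials $f=b_fx^2+cx+d$ with $b_f\in B$ and $c,d\in\mathbb F_q$, and $S_f=\{(j,f(j)):1\le j\le8\}$.

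An edge $fg$ whose ends share no color is colored arbitrarily. If the ends share one color, the edge gets that color. If they share two, then $b_f\ne b_g$, and the edge gets the one with the smaller first coordinate exactly when $b_fb_g$ is an edge of $R$.

Consider an independent set of the color $(i,z)$ among the polynomials with $f(i)=z$. Any two of its members satisfy $f-g=(b_f-b_g)(x-i)(x-j_{fg})$ with $b_f\ne b_g$ and $j_{fg}\in\{1,\dots,8\}\setminus\{i\}$. Adding these identities for three members $f,g,h$ gives
\[
(j_{fg}-j_{hf})\,b_f+(j_{gh}-j_{fg})\,b_g+(j_{hf}-j_{gh})\,b_h=0 .
\]
If the three values of $j$ are not all equal, this reads $ub+vb'=(u+v)b''$ with distinct $b,b',b''\in B$, $u\ge1$, $v\ge0$ and $u+v\le7$. Both sides are below $q$ and no carries occur in base $8$, so comparing digits gives $b=b''$, a contradiction. Hence all pairs have the same $j$, and the coefficients $b_f$ form a clique or an independent set of $R$. The coloring is therefore $(8,4)$-balanced. By \eqref{eq:lower}, $\exc(8q)\ge42q^2>\binom{8q}2$.

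\paragraph{The method.}
From Xia and Szeider~\cite{XS} we took the reduction of a balanced coloring to one sparse class, with the other colors kept only as a ban on dense subsets. The choice of a least frequent color is older and appears in~\cite{ESzem,EG}. Their proof needs an exact extremal statement, which they obtain from stability theorems and a certified enumeration. Ours needs only an estimate, so the clique bound in \eqref{eq:H} suffices and no computation is involved. The new ingredients are the sets $V_i$, the two ways of finding a sparse class in Lemma~\ref{lem:extract}, and the link to chromatic numbers in \eqref{eq:lower} and Lemma~\ref{lem:weights}.

\paragraph{Related work.}
For $\mu=r$, the number $N_r(r,a)+1$ is the set-coloring Ramsey number $R(a+1;r,r-1)$, studied by Erd\H{o}s and Szemer\'edi~\cite{ESzem}, by Alon, Erd\H{o}s, Gunderson and Molloy~\cite{AEGM}, and by Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV}. The proof of Lemma~\ref{lem:random} is the counting argument of Erd\H{o}s~\cite{Erdos47}. Graphs of polynomials are a standard source of sets with small intersections~\cite{NW}. Charging each part to its vertices in equal shares is familiar from the analysis of greedy covers~\cite{Lovasz}.

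\section{Conclusion}\label{sec:conclusion}

Plesn\'ik's conjecture fails for all $r\ge6241$, and the additive term in the Nordhaus--Gaddum theorem for $r$ colors is $\exp(r^{1/3+o(1)})$. For list chromatic numbers and fixed $r\ge3$, the additive term has order $\ln n$. Two questions remain. Our bounds on $\ln\exc(r)$ differ by a factor of order $\ln r$, and we do not know its exact order. We also do not know the least $r$ for which the conjecture fails. It lies between $4$ and $6241$, and by \eqref{eq:mono} the conjecture fails for every larger $r$ as well.

\end{document}
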